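\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\N{\mathbb{N}}
\newcommand\I{{\operatorname{I}}}
\newcommand\II{{\operatorname{II}}}
\newcommand\li{\operatorname{li}}

\begin{document}

\title[Counting solutions to the Erd\H{o}s-Straus equation on average]{Counting solutions to the Erd\H{o}s-Straus equation on average: a short proof of the Elsholtz-Tao bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D68, 11N37}

\begin{abstract}
Write $f(n)$ for the number of triples of positive integers with
$$\frac4n=\frac1x+\frac1y+\frac1z.$$
Elsholtz and Tao estimated the number of Type I and Type II solutions on average over integers and over primes, and deduced that
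$$N\log^2N\ll\sum_{p\leq N}f(p)\ll N\log^2N\log\log N.$$
We give a short proof of all eight inequalities in their theorem. One family of solutions supplies the four lower bounds. The Type I upper bounds come from a pointwise inequality for the divisor function with no exceptional set, and the Type II upper bounds need no estimate for the divisor function.
\end{abstract}

\maketitle

\section{Introduction}

Given $n\in\N=\{1,2,\ldots\}$, we write $f(n)$ for the number of ordered triples $(x,y,z)\in\N^3$ with
\begin{equation}\label{xyz}
\frac4n=\frac1x+\frac1y+\frac1z.
\end{equation}
Erd\H{o}s and Straus conjectured that $f(n)$ is positive whenever $n\geq2$. It is enough to check this at primes; see \cite{et,mordell} for the history.

A solution is of \emph{Type I} when $n\mid x$ and $(n,yz)=1$, and of \emph{Type II} when $n\mid y$, $n\mid z$ and $(n,x)=1$. These are counted by $f_\I(n)$ and $f_\II(n)$. An odd prime $p$ divides exactly one or two of the denominators in any solution with $n=p$, so $f(p)=3f_\I(p)+3f_\II(p)$. Our purpose is to give a simpler proof of the following result of Elsholtz and Tao \cite[Theorem 1.1]{et}.

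\begin{theorem}[Mean values of $f_\I$ and $f_\II$]\label{main}
If $N$ is large enough, then
\begin{align*}
N\log^3N\ll\sum_{n\leq N}f_\I(n)&\ll N\log^3N,\\
N\log^3N\ll\sum_{n\leq N}f_\II(n)&\ll N\log^3N,\\
N\log^2N\ll\sum_{p\leq N}f_\I(p)&\ll N\log^2N\log\log N,\\
N\log^2N\ll\sum_{p\leq N}f_\II(p)&\ll N\log^2N.
\end{align*}
\end{theorem}

Implied constants are absolute unless a subscript says otherwise. Summation variables run over $\N$, and $p$ is always prime. We write $\tau(n)$ and $\omega(n)$ for the number of divisors and of distinct prime factors of $n$. We also put
$$w(n):=n/\phi(n),$$
so that $w(mn)\leq w(m)w(n)$.

Like the original proof, ours uses the classical parameterisation of the solutions, quadratic reciprocity, and the theorems of Brun-Titchmarsh and Bombieri-Vinogradov. Most of the remaining work in \cite{et} goes into a uniform version \cite[Theorem 7.1]{et} of the bound of Erd\H{o}s \cite{erdos} for $\sum\tau(P(n))$. Its proof uses a second moment estimate based on Landreau's inequality \cite{landreau}, discards two exceptional sets, and then applies the pigeonhole principle to the sizes of the prime factors. From it are derived mean value bounds for $\tau(kab^2+1)$, $\tau_3(ab+1)$ and $\tau(ab+cd)$, the first for Type I and the other two for Type II. The later papers of Pomerance and Weingartner \cite{pw} and Jiang \cite{jiang} rely on these arguments. Jia \cite{jia} treated Type I by the four-case decomposition of Shiu \cite{shiu}, and obtained the weaker bound $N\log^5N(\log\log N)^2$ over the primes.

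We need only one estimate of this kind, and we prove it from scratch.

\begin{proposition}[A weighted mean value of $\tau(4a^2d+1)$]\label{divisor}
For $Y\geq1$,
$$\sum_{ad\leq Y}w(a)w(d)\,\tau(4a^2d+1)\ll Y\log^2(2Y).$$
\end{proposition}

There are three simplifications.
\begin{itemize}
\item The Erd\H{o}s-type theorem is replaced by a pointwise inequality, Lemma \ref{majorant}. Separating the large prime factors from the small ones is the idea of Erd\H{o}s, developed by Wolke \cite{wolke} and Shiu \cite{shiu}, and Rankin's trick is a standard part of that method. Matthiesen \cite[Proposition 4.2]{matthiesen} turned the argument of Erd\H{o}s into a majorant for $\tau$, with a separate term for the exceptional sets. Our change is to classify integers by the factor by which $\tau$ actually drops when the large primes are removed. The divisor bound then keeps Rankin's exponent below $1/2$ automatically, and no integer is exceptional.
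\item For Type II solutions over the primes, \cite{et} uses three progressions, so that one always has modulus $O(N^{4/5})$. We observe that two suffice, even though both may be short. After fixing two parameters one can use the hyperbola method, as Titchmarsh \cite{titchmarsh} did for $\sum\tau(p-1)$. Neither $\tau_3(ab+1)$ nor $\tau(ab+cd)$ arises.
\item The four lower bounds are reduced to one sum. For this we use the residue classes of Aigner \cite{aigner}, whose modulus is the same for both types. The passage to primes follows \cite[Section 5]{et}, where the Type II argument is due to Heath-Brown.
\end{itemize}

\begin{remark}
It is conjectured in \cite{et} that the factor $\log\log N$ is unnecessary; see also \cite[Section 10]{jiang}. We do not remove it.
\end{remark}

The standard facts that we use are stated in Appendix \ref{facts}.

\section{Parameterising Type I and Type II solutions}\label{param-sec}

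Everything in this section is classical; compare \cite{aigner}, \cite{mordell}, \cite[Section 2]{et} and \cite[Section 2]{jiang}. We begin with what is needed for upper bounds.

\begin{proposition}[Coordinates for solutions]\label{param}
Consider solutions of \eqref{xyz} with $y\leq z$.
\begin{itemize}
\item[(i)] A Type I solution, together with $n$, is determined by some $(a,c,d,f)\in\N^4$ with
$$n=4acd-f,\qquad f\mid 4a^2d+1,\qquad acd\leq n.$$
\item[(ii)] A Type II solution, together with $n$, is determined by some $(a,c,d,e)\in\N^4$ with
$$n=4acde-4a^2d-e,\qquad acde\leq n.$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $(x,y,z)=(nu,va,vb)$ with $(a,b)=1$ and $a\leq b$. Then \eqref{xyz} reads
$$(4u-1)vab=nu(a+b).$$
Since $ab$ is coprime to $n(a+b)$, we have $u=abd$ for some $d$, and $(4abd-1)v=nd(a+b)$. Hence $v=cd$ for some $c$, and $(4abd-1)c=n(a+b)$. As $(c,n)=1$, there is an $e\in\N$ with
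$$a+b=ce,\qquad 4abd=ne+1.$$
The integer $f:=4acd-n$ satisfies $ef=4ad(a+b)-ne=4a^2d+1$, so it is a positive divisor of $4a^2d+1$. Also $acde\leq2abd=(ne+1)/2\leq ne$. From $a,c,d,f$ we recover $n,e,b$, and then $(x,y,z)=(abdn,acd,bcd)$.

(ii) Write $(y,z)=(nva,nvb)$ with $(a,b)=1$ and $a\leq b$. Then
$$(4x-n)vab=x(a+b),$$
so $x=abd$ for some $d$. With $e:=4abd-n$ we get $ev=d(a+b)$, and in particular $e>0$. As $(d,e)=(d,n)=1$, we have $v=cd$ and $a+b=ce$ for some $c$. This gives the formula for $n$. Since $e\leq a+b\leq2abd$, we have $n\geq2abd\geq acde$. From $a,c,d,e$ we recover $n,b$, and then $(x,y,z)=(abd,acdn,bcdn)$.
\end{proof}

For lower bounds we need a partial converse.

\begin{lemma}[Two soluble classes]\label{classes}
Let $a,b,c,e\in\N$, where $(a,b)=1$ and $m:=a+b=ce$ is odd. Then $(m,4ab)=1$. If $n\in\N$ is coprime to $m$, then \eqref{xyz} has
\begin{itemize}
\item a Type I solution when $ne\equiv-1\pmod{4ab}$;
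\item a Type II solution when $n\equiv-e\pmod{4ab}$.
\end{itemize}
For a given $n$ and a given type, different $(a,b,c,e)$ produce different solutions.
\end{lemma}

\begin{proof}
The first claim is clear. In the Type I case take $(abdn,acd,bcd)$, where $4abd=ne+1$; here $n$ is coprime to $abd$ and to $c$. In the Type II case take $(abd,acdn,bcdn)$, where $4abd=n+e$; here $(n,abd)$ divides $(n,e)=1$. In both cases \eqref{xyz} follows from $a+b=ce$. Finally, $y/z$ determines $a$ and $b$, then $x$ determines $d$, and then $y$ determines $c$ and hence $e$.
\end{proof}

\section{Lower bounds}

Put $K:=N^{1/20}$. Let $\mathcal Q$ be the set of quadruples $(a,b,c,e)$ as in Lemma \ref{classes} with $K<c,e\leq K^2$. For such a quadruple write $m=ce$ and $q=4ab$, so that $m\leq N^{1/5}$ and $q\leq m^2\leq N^{2/5}$. All four lower bounds will follow from
\begin{equation}\label{mass}
\sum_{\mathcal Q}\frac1{q\,w(m)}\gg\log^3N.
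\end{equation}

To prove this, note that $w(m)$ is the sum of $1/s$ over all $s$ composed of primes dividing $m$. Therefore
$$w(m)\sum_{a\leq m:\,(a,m)=1}\frac1a\geq\sum_{t\leq m}\frac1t\geq\log m.$$
Each $a$ on the left gives an element $(a,m-a,c,e)$ of $\mathcal Q$, with $q\leq4am$. If $\sum'$ denotes a sum over the odd integers in $(K,K^2]$, the left side of \eqref{mass} is thus at least
$$\sideset{}{'}\sum_{c}\sideset{}{'}\sum_{e}\frac{\log(ce)}{4ce\,w(ce)^2}\gg\log N\,\Big(\sideset{}{'}\sum_c\frac1{c\,w(c)^2}\Big)^2.$$
The last sum is $\gg\log N$, by \eqref{w-mean} and H\"older's inequality in the form
$$\Big(\sideset{}{'}\sum_c\frac1c\Big)^3\leq\Big(\sideset{}{'}\sum_c\frac1{c\,w(c)^2}\Big)\Big(\sideset{}{'}\sum_c\frac{w(c)}c\Big)^2.$$
This proves \eqref{mass}.

Now fix either type. Lemma \ref{classes} attaches to each element of $\mathcal Q$ a primitive class modulo $q$, and every member of the class that is coprime to $m$ receives a solution. By the Chinese remainder theorem, the number of such members up to $N$ is at least $\phi(m)\lfloor N/(qm)\rfloor\gg N/(q\,w(m))$. So \eqref{mass} gives both lower bounds over the integers.

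The number of these members that are prime is at least
$$\frac{\li(N)}{\phi(q)}-E(q)-m\geq\frac{\li(N)}{2q}-E(q),$$
with $E(q)$ as in \eqref{bv}. By \eqref{mass}, the main terms add up to $\gg N\log^2N$. To sum the errors, note that a pair $(a,b)$ occurs at most $\tau(a+b)$ times in $\mathcal Q$. The Cauchy-Schwarz inequality and the trivial bound $E(q)\ll N/q$ give
$$\Big(\sum_{\mathcal Q}E(q)\Big)^2\ll\Big(\sum_{a+b\leq N^{1/5}}\frac{E(4ab)}{\tau(ab)}\Big)\Big(N\sum_{a+b\leq N^{1/5}}\frac{\tau(ab)\tau(a+b)^2}{ab}\Big).$$
The first factor is at most $\sum_{q\leq N^{2/5}}E(q)\ll N\log^{-10}N$. In the second we may take $a\leq b$ by symmetry, and then the summand is
$$\ll\frac{\tau(a)}a\Big(\frac{\tau(b)^3}b+\frac{\tau(a+b)^3}{a+b}\Big).$$
By \eqref{moments}, the second factor is $O(N\log^{10}N)$. The errors therefore add up to $O(N)$, and both lower bounds over the primes follow.

\section{A sum of divisor functions}

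In this section we prove Proposition \ref{divisor}. The first lemma bounds $\tau(n)$ using only small divisors of $n$, with no logarithmic loss on average.

\begin{lemma}[A majorant for $\tau$]\label{majorant}
Let $k\geq1$, and let $X$ be large enough in terms of $k$. There is a function $g:\N\to[0,\infty)$ such that
\begin{equation}\label{pointwise}
\tau(n)\leq\sum_{h,l:\ hl\mid n,\ hl\leq X}g(h)\qquad\text{for every }n\leq X^k,
\end{equation}
and
\begin{equation}\label{g-sum}
\sum_{h=1}^\infty\frac{2^{\omega(h)}g(h)}h\ll_k1.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $1\leq r\leq\frac14\log X$, put $y=X^{k/r}$ and $\sigma=2r/\log X\leq1/2$. Let $g_r$ be the multiplicative function with $g_r(p^j)=p^{j\sigma}-p^{(j-1)\sigma}$ for $p\leq y$, and $g_r(p^j)=0$ for $p>y$. Thus $\sum_{h\mid q}g_r(h)=q^\sigma$ whenever $q$ has no prime factor above $y$. Since $\sigma\log y=2k$, we have $p^\sigma-1\ll_k\sigma\log p$ for $p\leq y$, and so
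$$\sum_h\frac{2^{\omega(h)}g_r(h)}h=\prod_{p\leq y}\Big(1+2\,\frac{p^\sigma-1}{p-p^\sigma}\Big)\leq\exp\Big(O_k\Big(\sigma\sum_{p\leq y}\frac{\log p}p\Big)\Big)\ll_k1.$$
Hence $g:=\sum_r2^r\exp(k-r)\,g_r$ satisfies \eqref{g-sum}.

Now let $n\leq X^k$. Remove the prime factors of $n$ one at a time, with multiplicity and largest first, and stop as soon as the remaining number $m$ is at most $X$. Let $r$ be the least positive integer with
$$\tau(n)\leq2^r\tau(m).$$
The divisor bound gives $2^{r-1}\leq\tau(n)\ll_kX^{1/10}$, so $r\leq\frac14\log X$. Take $y$ and $\sigma$ as above.

We claim that $m$ has no prime factor above $y$, and that $m\geq X/y$. If $m=n$, then $r=1$ and this is trivial. Otherwise, at least $r$ primes were removed, because each removal at most halves $\tau$. The last and smallest of them, $p$, has $p^r\leq n$, so $p\leq y$. No prime factor of $m$ exceeds $p$, and $mp>X$. The claim follows.

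Pairing each divisor $q$ of $m$ with $m/q$, we conclude that
$$\sum_{hl\mid m}g_r(h)=\sum_{q\mid m}q^\sigma\geq\tau(m)\,m^{\sigma/2}\geq2^{-r}\tau(n)\exp(r-k).$$
As $m\mid n$ and $m\leq X$, this gives \eqref{pointwise}.
\end{proof}

Next we count roots of a quadratic congruence on average. The use of reciprocity here comes from \cite[Section 7]{et}. We absorb the weight $w(d)$ into the sum over moduli, which removes the need for the extra parameter $k$ in \cite[Proposition 1.4]{et}.

Let $\chi_d(q)$ be the Jacobi symbol $\left(\frac{-d}q\right)$ for odd $q$, and $0$ for even $q$. Let $\rho_d(l)$ be the number of roots of $4dt^2+1$ modulo $l$. This is multiplicative in $l$, and by Hensel's lemma we have, for $j\geq1$,
\begin{equation}\label{roots}
\rho_d(p^j)=0\quad(p\mid2d),\qquad\rho_d(p^j)=1+\chi_d(p)\quad(p\nmid2d).
\end{equation}

\begin{lemma}[Mean number of roots]\label{mean-roots}
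For $D\geq2$,
$$\sum_{d\leq D}\frac{w(d)}d\sum_{l\leq D}\frac{\rho_d(l)}l\ll\log^2D.$$
\end{lemma}

\begin{proof}
The multiplicative function $\lambda_d(m):=\sum_{q\mid m}\chi_d(q)$ is non-negative. If $s\mid d$ and $(l,2d)=1$, then $\rho_d(l)\leq\lambda_d(l)=\lambda_d(sl)$ by \eqref{roots}, and these products $sl$ are distinct. Using \eqref{w-div}, we obtain for $d\leq D$ that
$$w(d)\sum_{l\leq D}\frac{\rho_d(l)}l\ll\sum_{m\leq D^2}\frac{\lambda_d(m)}m=\sum_{h\leq D^2}\frac1h\sum_{q\leq D^2/h}\frac{\chi_d(q)}q.$$
It is therefore enough to show that, uniformly in $Z\geq1$,
\begin{equation}\label{char}
\sum_{d\leq D}\sum_{q\leq Z}\frac{\chi_d(q)}{dq}\ll\log D.
\end{equation}

We cut the sum along the diagonal. By quadratic reciprocity, $\chi_d$ is a character modulo $4d$, and it is non-principal since $\chi_d(4d-1)=-1$. Partial summation gives $\sum_{d<q\leq Z}\chi_d(q)/q\ll1$, so the terms with $q>d$ contribute $O(\log D)$.

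If $q$ is not a square, then $d\mapsto\chi_d(q)$ has period $q$ and mean zero, so $\sum_{q\leq d\leq D}\chi_d(q)/d\ll1$. These terms also contribute $O(\log D)$. In the remaining terms $q$ is a square, and they contribute at most $\zeta(2)\sum_{d\leq D}1/d$. This proves \eqref{char}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divisor}]
We may assume that $Y$ is large. Put $X=Y^{1/4}$, so that $4a^2d+1\leq X^9$, and take $g$ from Lemma \ref{majorant} with $k=9$.

One of $a,d$ is at most $\sqrt Y$. Fix that variable and call it $u$. The other one, $t$, runs up to $T:=Y/u\geq X^2$. Regard $4a^2d+1$ as a polynomial $P(t)$, and let $\rho(q)$ be its number of roots modulo $q$. If $u=a$, then $\rho(q)$ is $1$ when $(q,2a)=1$ and $0$ otherwise. If $u=d$, then $\rho=\rho_d$. In both cases $\rho(q)=\prod_{p\mid q}\rho(p)$ and $\rho(p)\leq2$, so
$$\rho(hl)\leq2^{\omega(h)}\rho(l).$$
Since $P(0)=1$, every root modulo $q$ is coprime to $q$. For $q\leq X\leq\sqrt T$, Lemma \ref{w-lemma} therefore gives
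$$\sum_{t\leq T:\ q\mid P(t)}w(t)\ll T\,\frac{\rho(q)}q.$$
Applying \eqref{pointwise} and then \eqref{g-sum}, we find that
$$\sum_{t\leq T}w(t)\tau(P(t))\ll T\sum_{hl\leq X}\frac{g(h)\rho(hl)}{hl}\ll\frac Yu\sum_{l\leq X}\frac{\rho(l)}l.$$
Multiply by $w(u)$ and sum over $u\leq\sqrt Y$. The result is $O(Y\log^2Y)$, by $\rho\leq1$ and \eqref{w-mean} when $u=a$, and by Lemma \ref{mean-roots} when $u=d$.
\end{proof}

\section{Upper bounds for sums of $f_\I$}\label{I-sec}

By symmetry in $y,z$, it suffices to count the quadruples of Proposition \ref{param}(i) with $n\leq N$. We sort them into the ranges
\begin{equation}\label{ranges}
Y/2<ad\leq Y,\qquad Y=2^{-j}N,\qquad 0\leq j\leq\log_2N,
\end{equation}
where $j$ is an integer, and we put $M:=2N/Y=2^{j+1}$.

In one such range, each pair $a,d$ allows $\tau(4a^2d+1)$ values of $f$, and $c\leq M$. By Proposition \ref{divisor}, the range contains $O(MY\log^2N)=O(N\log^2N)$ quadruples. Summing over $j$ gives
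$$\sum_{n\leq N}f_\I(n)\ll N\log^3N.$$

If $4acd-f$ must be prime, then by \eqref{bt} the number of choices for $c$, given $a,d,f$, is only $O(w(a)w(d)M/\log(2M))$. Proposition \ref{divisor} now gives
$$\sum_{p\leq N}f_\I(p)\ll\sum_{0\leq j\leq\log_2N}\frac{N\log^2N}{j+1}\ll N\log^2N\log\log N.$$

\section{Upper bounds for sums of $f_\II$}

Proposition \ref{param}(ii) and symmetry give at once
$$\sum_{n\leq N}f_\II(n)\leq2\sum_{a,c,d\leq N}\frac N{acd}\ll N\log^3N.$$

For the sum over primes we use the ranges \eqref{ranges} again. It suffices to show that each range contains $O(N\log N)$ quadruples $(a,c,d,e)$ with $acde\leq N$ for which
$$n=(4ade)\,c-(4a^2d+e)=(4adc-1)\,e-4a^2d$$
is prime.

Since $ce\leq M$, one of $c,e$ is at most $\sqrt M$; call it $v$. With $a,d,v$ fixed, $n$ is a linear function of the other variable, with slope $4adv$ or $4adv-1$. That variable runs up to $M/v\geq\sqrt M$. By \eqref{bt}, the number of quadruples is thus
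\begin{equation}\label{hyperbola}
\ll\frac M{\log(2M)}\sum_{v\leq\sqrt M}\frac1v\sum_{ad\leq Y}\big(w(4adv)+w(4adv-1)\big).
\end{equation}
By \eqref{w-mean},
$$\sum_{ad\leq Y}w(4adv)\ll w(v)\sum_{a\leq Y}w(a)\frac Ya\ll w(v)\,Y\log N.$$
For the other term we may take $a\leq\sqrt Y$ by symmetry. Lemma \ref{w-lemma}, applied to the class $-1$ modulo $4av$ with $T=4vY\leq8N$, gives
$$\sum_{ad\leq Y}w(4adv-1)\ll\sum_{a\leq\sqrt Y}\Big(\frac Ya+\log N\Big)\ll Y\log N.$$
Finally, $\sum_{v\leq\sqrt M}w(v)/v\ll\log(2M)$, which cancels the denominator in \eqref{hyperbola} however small $M$ may be. So \eqref{hyperbola} is $O(MY\log N)=O(N\log N)$, and
$$\sum_{p\leq N}f_\II(p)\ll N\log^2N.$$
All the bounds of Theorem \ref{main} are now proved.

\appendix

\section{Standard facts from number theory}\label{facts}

We use the divisor bound $\tau(n)\ll_\varepsilon n^\varepsilon$ and Mertens' estimates $\sum_{p\leq y}(\log p)/p\ll\log y$ for $y\geq1$ and $\sum_{p\leq y}1/p=\log\log y+O(1)$ for $y\geq2$. For $j\in\N$ and $N\geq2$, the latter gives
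\begin{equation}\label{moments}
\sum_{n\leq N}\frac{\tau(n)^j}n\leq\prod_{p\leq N}\Big(1+\frac{2^j}p+O_j\Big(\frac1{p^2}\Big)\Big)\ll_j(\log N)^{2^j}.
\end{equation}

The weight $w$ satisfies
\begin{equation}\label{w-div}
w(t)\leq\zeta(2)\prod_{p\mid t}\Big(1+\frac1p\Big)\ll\sum_{s\mid t}\frac1s.
\end{equation}

\begin{lemma}[The weight $w$ in a progression]\label{w-lemma}
If $(b,q)=1$ and $T\geq1$, then
$$\sum_{t\leq T:\ t\equiv b\ (\mathrm{mod}\ q)}w(t)\ll\frac Tq+\log(2T).$$
\end{lemma}

\begin{proof}
Insert \eqref{w-div}. Only those $s\leq T$ that are coprime to $q$ occur, and each divides at most $T/(sq)+1$ of the $t$. It remains to sum $\frac1s(\frac T{sq}+1)$ over $s\leq T$.
\end{proof}

The case $q=1$ and partial summation give
\begin{equation}\label{w-mean}
\sum_{t\leq T}w(t)\ll T,\qquad\sum_{t\leq T}\frac{w(t)}t\ll\log(2T).
\end{equation}

The \emph{Brun-Titchmarsh inequality} \cite[Theorem 2]{mv} says that an interval of length $H>q$ contains at most $2H/(\phi(q)\log(H/q))$ primes from a given primitive class modulo $q$. A class that is not primitive contains at most one prime. Taking $H=2qT$, we see that for all $q\in\N$, all integers $b$ and all $T\geq1$,
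\begin{equation}\label{bt}
\#\{t\leq T:\ qt+b\text{ is prime}\}\ll\frac{w(q)\,T}{\log(2T)}.
\end{equation}

Let $\pi(N;q,b)$ count the primes $p\leq N$ with $p\equiv b\pmod q$, and let $\li(N)=\int_2^Ndt/\log t$. We use the \emph{Bombieri-Vinogradov theorem} \cite[Theorem 17.1]{ik} in the following form: for every $A>0$,
\begin{equation}\label{bv}
\sum_{q\leq N^{2/5}}E(q)\ll_A\frac N{\log^AN},\qquad\text{where }E(q):=\max_{(b,q)=1}\Big|\pi(N;q,b)-\frac{\li(N)}{\phi(q)}\Big|.
\end{equation}
In this range one also has $E(q)\ll N/q$, because $w(q)\ll\log N$ by \eqref{w-div}.

\end{document}
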